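\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,array,longtable}
\usepackage[margin=2.3cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[2]{\par\smallskip Step #1. \textit{#2}}
\title{Classification of affine arithmetic root systems\\ of rank 3 and 4}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
All connected affine arithmetic root systems of rank 3 and 4 over a field of characteristic zero are determined, with no restriction on the structure constants. Together with Heckenberger's lists of finite systems, this gives all connected Nichols algebras of diagonal type of these ranks which have a full Weyl groupoid whose Tits cone contains an open half-space. Sporadic examples occur at roots of unity of order 4, 6, 8, 9, 10, 12 and 18.
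\end{abstract}

\section{Introduction}

A Nichols algebra of diagonal type is governed by a bicharacter on $\Z^n$ and by its Weyl groupoid \cite{H1}. Heckenberger determined the bicharacters with a finite root system in rank 3 in \cite{H2} and in all ranks in \cite{H3}. Wang \cite{W} extended the rank 3 result to positive characteristic. Angiono and Garc\'\i a Iglesias \cite{AG} showed that Heckenberger's lists also give all Nichols algebras of diagonal type of finite Gelfand--Kirillov dimension in characteristic zero.

A root system is finite precisely when its Tits cone is the whole space. The next case, as in Kac--Moody theory, is the affine one, where the cone is a half-space \cite{CMW}. Cuntz \cite{C} classified the affine bicharacters of rank 2. The question in higher rank also arises in work of Sawin and Whitehead on multiple Dirichlet series, see the introduction of \cite{HL}. The closest earlier result is due to Heckenberger and Li \cite{HL}. In every rank and over every field they treat the semi-generic bicharacters, that is, those for which the edge labels of the Dynkin diagram generate an infinite group. This leaves out the bicharacters at roots of unity, which in the finite case produce most of the exceptional examples.

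Theorems \ref{t3} and \ref{t4} below give the complete answer in ranks 3 and 4 in characteristic zero. Thus the finiteness hypothesis in the main theorem of \cite{H2} is weakened to the condition that the Tits cone contains an open half-space. For parameters of infinite order our families are covered by \cite{HL}, and many of them belong to affine Lie algebras and superalgebras. What is new is the classification at roots of unity. Ranks above 4 and positive characteristic are not classified here.

Three tools are used. First, every proper subdiagram of a connected affine diagram has a finite root system; this is proved in all ranks. Second, the coordinates of the null root are followed along reflections, as for the flat sections of \cite{HL}. Third, in rank 3 Euler's formula yields a chamber of one of six shapes. Euler's formula was applied to finite Weyl groupoids in \cite{CH}, and the strategy of starting from a chamber of special shape appears in \cite{W}. The use of intersections with subspaces is taken from \cite{H2}. No computer calculation enters the proofs.

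Section 2 contains the general results, and Section 3 recalls the finite lists. Sections 4 and 5 treat ranks 3 and 4.

Throughout, $k$ is a field of characteristic zero, $R_N$ is the set of primitive $N$-th roots of unity in $k$, and $\zeta$ denotes an element of $R_3$. We write $\bar q=q^{-1}$, and for $q\ne1$ we put
\[
S_q=\{x\in k^*\mid x^2=q\}\cup\{x\in R_3\mid xq=-1\}.
\]

\section{Affine arithmetic root systems}

\subsection{Foundations}

Let $\chi$ be a bicharacter on $\Z^n$ with values in $k^*$. The \emph{diagram} of a basis $F=\{f_1,\dots,f_n\}$ has vertex labels $q_i=\chi(f_i,f_i)$ and edge labels $b_{ij}=\chi(f_i,f_j)\chi(f_j,f_i)$. Edges with label 1 are omitted. For $j\ne i$ let $m_{ij}$ be the least $m\ge0$ such that $q_i^mb_{ij}=1$ or $1+q_i+\dots+q_i^m=0$. If these numbers exist, the reflection $s_i$ replaces $f_i$ by $-f_i$ and $f_j$ by $f_j+m_{ij}f_i$. Put $p_j=1$ if $b_{ij}$ is a power of $q_i$, and $p_j=\bar q_ib_{ij}$ otherwise. By \cite[Section 2.4]{H2} the new labels are
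\begin{equation}\label{refl}
q_i'=q_i,\qquad q_j'=p_j^{m_{ij}}q_j,\qquad b_{ij}'=p_j^{-2}b_{ij},\qquad b_{jl}'=p_j^{m_{il}}p_l^{m_{ij}}b_{jl}.
\end{equation}
The vertex $i$ is \emph{Cartan} if all $p_j$ are 1. It is \emph{fixed} if $s_i$ changes no label. Cartan vertices are fixed, and reflections preserve connectedness.

Fix a basis $E$ and assume that the Weyl groupoid of $(\chi,E)$ is \emph{full}, that is, all iterated reflections of $E$ exist. The resulting bases are called \emph{chambers}, and their union $\Delta$ is the set of roots. For a chamber $F$ let $K_F=\{x\in(\R^n)^*\mid f(x)\ge0\text{ for all }f\in F\}$. The \emph{Tits cone} is $\mathcal T=\bigcup_FK_F$. We use the following standard facts \cite{H1,HS,CMW}.
\begin{itemize}
\item $\Delta\subset\N_0F\cup-\N_0F$ for each chamber $F$. For $I\subset F$, the set $\Delta\cap\R I$ is the root system of the subdiagram $I$.
\item $\mathcal T$ is convex and consists of the points at which only finitely many positive roots are negative. It is the whole space if and only if $\Delta$ is finite.
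\item The root hyperplanes are locally finite in the interior of $\mathcal T$, and they cut it into the interiors of the cones $K_F$.
\end{itemize}
A diagram is called \emph{finite} if its Weyl groupoid is full and $\Delta$ is finite.

\begin{defin}[\cite{CMW}]
The triple $(\Delta,\chi,E)$ and its diagram are \emph{affine} if the Weyl groupoid is full and the closure of $\mathcal T$ is $\{x\mid\delta(x)\ge0\}$ for some $0\ne\delta\in\R^n$.
\end{defin}

In this case the interior of $\mathcal T$ is $\{\delta>0\}$. The coordinates $n_i\ge0$ of the null root $\delta=\sum n_if_i$ are called the \emph{weights} of the chamber $F$. By convexity, $\mathcal T$ contains an open half-space if and only if the system is finite or affine.

\subsection{Subsystems}

\begin{lemma}\label{lp}
In an affine system there is a prime $p$ such that $\delta\in\R\beta+\R\beta'$ whenever $\beta,\beta'$ are linearly independent roots with $\beta-\beta'\in p\Z^n$.
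\end{lemma}

\begin{proof}
Suppose that $\delta\notin H=\R\beta+\R\beta'$. Choose $x$ with $\delta(x)>0$ such that the roots vanishing at $x$ are exactly those in $H$. Then $x\in K_F$ for some $F$. Hence $H$ is spanned by two elements of $F$, and $\Delta\cap H$ is finite. Only finitely many subsets of $\Z^2$ occur as finite arithmetic root systems \cite[Table 1]{H2}. So the determinant of $\beta,\beta'$ with respect to these two elements is bounded by an absolute constant. It is a nonzero multiple of $p$, which is impossible for large $p$.
\end{proof}

\begin{prop}\label{ploc}
In a connected affine system all weights are positive, and all proper subdiagrams of all chambers are finite.
\end{prop}

\begin{proof}
Suppose that $J=\{i\mid n_i>0\}$ is a proper subset for some chamber. Let $\mathcal R$ be the set of chambers obtained from it by the $s_j$, $j\in J$. The space $U$ spanned by the $f_j$, $j\in J$, is the same for all of them and contains $\delta$. If $\mathcal R$ were finite, one of its chambers would contain all $-f_j$, $j\in J$, and would have negative weights. Thus $\mathcal R$ is infinite.

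Let $\Sigma_d$ be the set of roots which occur in a chamber of $\mathcal R$ at distance at most $d$ from the complement of $J$, measured in the diagram of that chamber. Two different roots $\gamma,\gamma'$ occurring at the same position outside $J$ are linearly independent and differ by an element of $U$. If they were congruent modulo $p$, Lemma \ref{lp} would give, say, $\gamma'=\gamma-c\delta$ with $c>0$. Then $\gamma'$ would have coordinates of both signs in a chamber of $\mathcal R$ containing $\gamma$. Hence $\Sigma_0$ is finite.

Let $\beta$ be at distance $d+1$ and adjacent to $\alpha$ at distance $d$. The reflection at $\beta$ replaces $\alpha$ by $\alpha+m\beta$ with $m>0$. It preserves the edges of a shortest path from $\alpha$ to the complement of $J$. So $m\beta\in\Sigma_d-\Sigma_d$. Since roots are primitive vectors, all $\Sigma_d$ are finite by induction. By connectedness every chamber of $\mathcal R$ lies in $\Sigma_n$, a contradiction.

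Therefore $K_F\setminus\{0\}$ lies in the interior of $\mathcal T$ for each $F$. Local finiteness gives the second assertion.
\end{proof}

\subsection{Weyl equivalence and weights}

\begin{lemma}\label{lw}
The weights of a connected affine system have the following properties.

(i) The reflection $s_i$ replaces $n_i$ by $\sum_{j\ne i}m_{ij}n_j-n_i$ and keeps the other weights.

(ii) Suppose that two chambers have the same diagram after a renumbering of the vertices and an automorphism of a group containing the labels. Then their weights are proportional under this renumbering.

(iii) At a fixed vertex $i$ one has
\begin{equation}\label{bal}
2n_i=\sum_{j\ne i}m_{ij}n_j.
\end{equation}

(iv) If $n=4$ and the edges $12,23,34,41$ are present, then $n_1+n_3=n_2+n_4$.
\end{lemma}

\begin{proof}
Part (i) is a change of basis. In (ii) the numbers $m_{ij}$ agree along corresponding sequences of reflections, so the linear map matching the two chambers preserves $\mathcal T$. Part (iii) follows from (i) and (ii).

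For (iv) let $x$ take the values $1,-1,1,-1$ on $f_1,\dots,f_4$. If $\delta(x)\ne0$, then $x$ or $-x$ is interior to $\mathcal T$. The roots vanishing at $x$ then form a finite system, so its positive roots generate a simplicial cone. But this cone has the four extremal rays spanned by the roots $f_1+f_2$, $f_2+f_3$, $f_3+f_4$, $f_4+f_1$, and it has dimension 3.
\end{proof}

\begin{prop}\label{pcrit}
Let $\mathcal D$ be a set of diagrams whose vertices carry positive integer weights, bounded by a constant. Assume that all their proper subdiagrams are finite, that all reflections of them exist, and that $\mathcal D$ is closed under reflections, the weights being transformed as in Lemma \ref{lw}(i). Then all diagrams in $\mathcal D$ are affine.
\end{prop}

\begin{proof}
The Weyl groupoid is full, and the weights are the coordinates of one vector $\delta$, which is positive on $\mathcal T\setminus\{0\}$. Let $A=\{\delta=1\}$. The vertices of the simplices $K_F\cap A$ have bounded denominators, so they form a closed discrete set. The subsystem at any vertex $v$ is finite. Hence the simplices at $v$ cover a neighbourhood of $v$, and every edge ending at $v$ is continued beyond $v$ by another edge. By discreteness, the whole line through an edge lies in $\mathcal T$. The lines through the edges of one simplex have convex hull $A$. Thus $A\subset\mathcal T$.
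\end{proof}

\section{Finite arithmetic root systems of rank 2 and 3}

A path is written by listing vertex and edge labels alternately, as in $[x,a,y,b,z]$. A list of even length denotes a cycle, its last entry being the edge back to the first vertex. A list of integers \emph{modulo $N$}, or with subscript $N$, stands for the corresponding powers of an arbitrary $\xi\in R_N$. Different choices of $\xi$ give \emph{conjugate} diagrams. Superscripts give the weights, one digit for each vertex in the order listed. For example, $[2,4,3,1,4]_6^{122}$ has vertex labels $\xi^2,-1,\xi^4$, edge labels $\xi^4,\xi$, and weights $1,2,2$. Vertices keep their names under reflections, even if a resulting path is listed in another order.

By \cite[Table 1]{H2}, the connected finite diagrams of rank 2 are the following up to reversal. They are sorted by the number $\nu$ of positive roots.
\begin{description}
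\item[$\nu=3$:] $[x,b,y]$ with $x,y\in\{-1,\bar b\}$.
\item[$\nu=4$:] $[q,\bar q^2,q^2]$ and $[q,\bar q^2,-1]$ with $q^2\ne1$; $[\zeta,b,\bar b]$ with $b\ne1,\bar\zeta$; $[\zeta,-\zeta,-1]$.
\item[$\nu=5$:] $[4,9,8]^\dagger$, $[8,1,8]^\dagger$, $[8,1,6]$, $[9,1,6]$, $[4,3,6]$, $[1,9,6]$ modulo 12.
\item[$\nu=6$:] $[q,\bar q^3,q^3]$ with $q^2,q^3\ne1$; $[2,1,7]_8$, $[2,3,4]_8$, $[1,5,4]_8$; $[1,16,12]_{18}^\dagger$, $[12,2,9]_{18}$, $[1,14,9]_{18}$.
\item[$\nu\ge8$:] $[2,4,5]_{10}$, $[1,6,5]_{10}$; $[1,11,7]_{14}$, $[1,9,7]_{14}$; $[1,17,10]_{20}$, $[16,1,10]_{20}$; $[6,11,8]_{24}^\dagger$, $[6,1,23]_{24}$, $[16,1,12]_{24}$, $[1,19,12]_{24}$; $[1,27,20]_{30}^\dagger$, $[12,1,29]_{30}$, $[20,1,15]_{30}$, $[24,1,15]_{30}$.
\end{description}
The daggers mark the edges with $m_{12},m_{21}\ge2$. For $\nu=4$ the first vertex is called \emph{short} and the second \emph{long}. The short vertex of $[x,b,y]$ is fixed if and only if $x\in S_{\bar b}$. A diagram with a proper subdiagram that is not finite is called \emph{bad}, and so is that subdiagram. By Proposition \ref{ploc}, bad diagrams do not occur in connected affine systems.

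A leaf with label $x$ and edge $a$ has \emph{type} C if $xa=1$, type O if $x=-1\ne a$, and type S if $x\in S_{\bar a}$. The rows of \cite[Table 2]{H2}, which lists the connected finite diagrams of rank 3, will be called \emph{classes}. Classes 1--6, 8--12 and 14 consist of the following diagrams, where $q^2\ne1$.
\begin{itemize}
\item[(P1)] Paths $[x,a,y,b,z]$ with $y=\bar a=\bar b$, or with $y=-1$ and $ab=1$. One leaf has type C or O, and the other has type C, O or S.
\item[(P2)] Paths $[\bar a,a,-1,b,\bar b]$.
\item[(P3)] $[q,\bar q,q,\bar q^2,q^2]$, $[-1,\bar q,q,\bar q^2,q^2]$, $[-1,q,-1,\bar q^2,q^2]$.
\item[(T)] $[-1,a,-1,b,-1,c]$ with $abc=1$, and $[q,\bar q,-1,q^2,-1,\bar q]$.
\end{itemize}
The remaining classes are as follows. For a fixed parameter each is one Weyl equivalence class.
\begin{description}
\item[7:] $[-1,\bar q,q,\bar q^3,q^3]$, $[-1,q,-1,\bar q^3,q^3]$, $[q,\bar q,-1,q^3,-1,\bar q^2]$, $[q^3,\bar q^3,-1,q^2,-\bar q]$, where $q^2,q^3\ne1$.
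\item[13:] $[q,\bar q,q,\bar q^2,-1]$, $[q,\bar q,-\bar q,q^2,-1]$, where $q\in R_3\cup R_6$.
\item[15:] $[3,4,2,2,3]$, $[3,2,3,2,3]$, $[3,4,1,4,3]$, $[2,4,3,4,2,4]$ modulo 6.
\item[16:] $[3,4,2,1,5]$, $[3,2,3,1,5]$, $[2,3,3,1,5]$, $[2,1,5,1,5]$, $[2,4,3,5,3,3]$ modulo 6.
\item[17:] $[3,3,3,2,3]$, $[3,3,2,4,3]$, $[3,2,3,5,3]$, $[3,2,5,1,3]$, $[3,4,4,1,3]$, $[3,4,2,5,3]$, $[3,3,3,1,4]$, $[5,1,2,4,3,1]$, $[3,3,3,4,2,5]$ modulo 6.
\item[18:] $[1,8,1,8,6]$, $[1,8,5,4,6]$ modulo 9.
\end{description}
Every finite triangle has a vertex $-1$, and the product of its edge labels is 1.

\section{Affine arithmetic root systems of rank 3}

\begin{thm}\label{t3}
A connected diagram of rank 3 is affine if and only if it appears in Table 1. Consequently, a connected bicharacter of rank 3 has a full Weyl groupoid whose Tits cone contains an open half-space if and only if its diagram appears in \cite[Table 2]{H2} or in Table 1.
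\end{thm}

In both of our tables $\eps=\pm1$, $x,z\in S_q$, $x',z'\in S_{\bar q}$, and $q\in k^*\setminus\{1,-1\}$. In starred rows $q=-1$ is also allowed. Weights are omitted when they are all 1. Diagrams are taken up to renumbering of the vertices, and a row contains them for all admissible parameters, in particular all conjugates.

{\small
\begin{longtable}{r|>{\raggedright\arraybackslash}p{11.8cm}|>{\raggedright\arraybackslash}p{2.4cm}}
\caption{Connected affine arithmetic root systems of rank 3}\\
row&diagrams&conditions\\\hline\hline
1*&$[q,\bar q,q,\bar q,q,\bar q]$&\\\hline
2&$[q,\bar q,-1,\eps q,-1,\bar q]$&\\\hline
3&$[1,3,2,3,1,3]$, $[2,1,2,1,2,1]$&mod 4\\\hline
4&$[1,5,3,5,1,5]$, $[3,1,3,1,3,3]$, $[3,5,1,5,3,3]$&mod 6\\\hline
5*&$[x,\bar q,q,\bar q,z]$&\\\hline
6&$[x,\bar q,-1,q,z']$&\\\hline
7&$[q^2,\bar q^2,q,\bar q^2,q^2]^{121}$&\\\hline
8&$[a,\bar a,\zeta,\bar b,b]^{121}$, where $a,b\notin\{1,\zeta\}$&$ab=\eps\zeta$\\\hline
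9&$[x,\bar q,q,\bar q^2,q^2]^{221}$&\\\hline
10&$[8,11,1,10,2]^{221}$&mod 12\\\hline
11&$[q^3,\bar q^3,q^3,\bar q^3,q]^{123}$&$q^3\ne1$\\\hline
12&$[q,\bar q,q,\bar q^3,q^3]^{121}$&$q^3\ne1$\\\hline
13&$[\bar q^4,q^4,-1,\bar q^2,q]^{122}$, $[-1,\bar q^4,-1,q^2,-\bar q,q^2]^{112}$&$q^4\ne1$\\\hline
14*&$[q,\bar q,q,\bar q,\zeta]^{123}$, $[q,\bar q,\zeta\bar q,\bar\zeta q,\zeta]^{121}$&$q^4=1$\\\hline
15&$[5,1,3,4,1]^{122}$, $[3,5,3,2,2,5]^{112}$, $[5,1,3,1,4]^{122}$&mod 6\\\hline
16&$[2,4,3,1,4]^{122}$, $[3,2,3,5,2,5]^{112}$&mod 6\\\hline
17&$[4,2,5,1,2]^{122}$, $[4,2,3,3,2]^{122}$, $[3,4,3,3,2,5]^{112}$, $[4,2,3,1,4]^{122}$, $[3,5,2,1,5]^{121}$, $[3,1,4,1,5]^{121}$&mod 6\\\hline
18&$[2,4,2,3,3]^{121}$, $[2,4,2,1,5,1]$&mod 6\\\hline
19&$[2,4,2,1,5]^{121}$, $[2,4,2,3,3,5]$, $[2,4,2,5,3]^{121}$, $[2,4,4,1,3]^{121}$, $[4,1,3,3,2]$, $[4,1,5,1,2]$&mod 6\\\hline
20&$[1,7,1,6,4]^{243}$, $[1,7,3,2,4]^{241}$&mod 8\\\hline
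21&$[4,2,4,1,7]^{342}$, $[4,6,2,1,7]^{142}$, $[2,6,4,7,4,3]^{312}$, $[1,5,4,1,7]^{321}$&mod 8\\\hline
22&$[4,6,4,1,4]^{342}$, $[4,2,6,1,4]^{142}$, $[4,6,1,7,4]^{342}$, $[4,2,3,7,4]^{142}$, $[6,2,4,7,1,7]^{312}$&mod 8\\\hline
23&$[5,6,5,2,5]^{453}$, $[5,4,6,2,5]^{153}$, $[5,6,2,8,5]^{452}$, $[5,4,3,8,5]^{152}$, $[6,4,5,8,2,8]^{423}$&mod 10\\\hline
24&$[9,3,6,9,1]^{123}$, $[6,9,6,3,4]^{123}$, $[6,3,9,3,4]^{123}$, $[6,3,7,5,4]^{121}$, $[6,9,4,5,4]^{121}$&mod 12\\\hline
25&$[6,9,3,9,1]^{123}$, $[6,3,6,9,1]^{123}$, $[3,9,6,3,4]^{123}$, $[3,9,4,5,4]^{121}$, $[1,11,4,3,6]^{121}$, $[1,11,1,9,6]^{121}$&mod 12\\\hline
26&$[6,8,6,5,7]^{342}$, $[6,4,8,5,7]^{142}$, $[8,4,6,7,6,1]^{312}$, $[6,4,8,11,1,9]^{112}$, $[3,11,6,5,7]^{321}$, $[3,7,6,5,7]^{321}$, $[4,5,6,7,6]^{321}$, $[4,5,7,5,6]^{321}$, $[4,3,8,7,6]^{121}$, $[4,3,9,5,6]^{121}$, $[4,3,9,1,6,8]^{121}$, $[6,4,6,11,4]^{122}$, $[6,8,4,5,7]^{142}$, $[6,4,6,5,7]^{342}$, $[4,8,6,7,6,9]^{312}$, $[7,3,6,5,7]^{321}$, $[6,8,4,11,4]^{122}$, $[6,8,6,9,4]^{122}$, $[6,4,8,9,4]^{122}$&mod 12\\\hline
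27&$[9,12,9,8,10]^{463}$, $[9,6,12,8,10]^{263}$, $[12,6,9,10,9,2]^{413}$, $[9,6,12,16,2,14]^{223}$, $[5,16,9,8,10]^{421}$, $[9,6,12,4,7]^{133}$, $[9,12,9,4,7]^{233}$&mod 18\\\hline
\end{longtable}}

Substitution in \eqref{refl} and Lemma \ref{lw}(i) shows that each row, with its weights, is closed under reflections. All edges appear in Section 3. Hence all diagrams in Table 1 are affine by Proposition \ref{pcrit}.

For the converse, fix a connected affine system of rank 3. It suffices to find one of its chambers in Table 1. The \emph{shape} of a chamber is the unordered triple of the numbers $\nu$ of its rank 2 subdiagrams, where $\nu=2$ for a missing edge. A chamber is \emph{flat} if its shape is $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$.

\begin{lemma}\label{leuler}
Either some chamber has shape $(2,3,\nu)$ with $3\le\nu\le5$, or all but finitely many chambers are flat.
\end{lemma}

\begin{proof}
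By Proposition \ref{ploc} the root lines cut the plane $\{\delta=1\}$ into bounded triangles. The shape $(\nu_1,\nu_2,\nu_3)$ records the numbers of lines through the corners. Put $\kappa=\sum1/\nu_i-1$. At most one $\nu_i$ is 2. So if the first alternative fails, every chamber which is not flat has $\kappa\le-1/42$.

Let $K$ be a compact disc. Only finitely many root lines meet $K$, whereas every ray crosses infinitely many. Hence the outer normals of the root lines missing $K$ positively span the plane. By Steinitz's theorem at most four of them already do. Thus $K$ lies in a polygon with $c\le4$ sides on root lines.

Let $V$ be the number of vertices inside the polygon, and $V'$ the number on its boundary other than corners. By Euler's formula it consists of $2V+V'+c-2$ triangles. These vertices contribute $2V+V'$ to the sum of all $1/\nu_i$. Hence $\sum\kappa>2-c\ge-2$. As $K$ is arbitrary, fewer than 84 chambers are not flat.
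\end{proof}

\begin{lemma}\label{lflat}
If all but finitely many chambers are flat, the system appears in rows 1--12.
\end{lemma}

\begin{proof}
Start from a chamber such that all chambers within 20 reflections are flat. The argument stays among these. They have the same shape, since adjacent chambers share two of the three numbers.

\step1{Shape $(3,3,3)$.} A vertex label different from $-1$ is inverse to both adjacent edges. If all vertices are Cartan, we are in row 1. Otherwise, after a reflection if necessary, the diagram is $D=[q,\bar q,-1,b,z,\bar q]$ with $q^2\ne1$, and $s_2D=[-1,q,-1,\bar b,-zb,b\bar q^2]$. If $zb\ne1$, then $\bar b=b\bar q^2$, which is row 2. If $zb=1$, then $b\in\{\bar q,-1\}$. The third vertex of $s_1s_2D$ has label $b\bar q^2$ and an edge $\bar q$, so $b\bar q^2\in\{-1,q\}$. This gives rows 3 and 4.

For the other two shapes the diagram is a path $[x,a,y,b,z]$, and $s_2$ creates no edge. This means
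\begin{equation}\label{noedge}
y^{2m_{21}m_{23}}a^{m_{23}}b^{m_{21}}=1.
\end{equation}

\step2{Shape $(2,4,4)$.} Reflections do not change which end of an edge is short.

Let $y$ be long in both edges. By \eqref{noedge}, $y=\bar a$ if and only if $y=\bar b$. If vertex 1 were not fixed, then $y=\bar a$, and $s_1$ would change $y$ while keeping this relation and $b$. This is impossible. So both leaves are fixed, which gives rows 5 and 6.

Let $y$ be short in both edges. Suppose that $x=-1\ne a$. Comparing \eqref{noedge} before and after $s_1$ gives $a\in R_4$. Hence $y\in R_8$, and $s_1$ replaces $y$ by $-\bar y$. Then $b=\bar y^2=y^2$, which is absurd. Thus $x=\bar a$, and likewise $z=\bar b$. Now \eqref{noedge} gives rows 7 and 8.

Let $y$ be long in the first edge and short in the second. Then $a=\bar y$ and, by \eqref{noedge}, $b=\bar y^2$. Since $s_3$ keeps $a$, it keeps $y$, so $z=y^2$. If vertex 1 is fixed, this is row 9. Otherwise $x=\zeta$, and $s_1$ replaces $y$ by $\zeta\bar y\ne y$, which has the same square. This is row 10.

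\step3{Shape $(2,3,6)$.} Let the second edge have $\nu=6$. By \eqref{noedge}, either vertex 2 is Cartan with $y=\bar a$, or $y=-1$ and $ab=1$. Suppose that the second edge is one of the six sporadic ones. Using $s_2$ and $s_3$ one reaches $[x,1,7,1,2]_8$ or $[x,17,1,16,12]_{18}$. Then $s_3$ gives $y=-1$ and $ab\ne1$, a contradiction. So the second edge is of Cartan type, and $y=\bar a$. The same holds after $s_1$, which forces $x=y$. This gives rows 11 and 12.
\end{proof}

\begin{lemma}\label{lsph}
If some chamber has shape $(2,3,\nu)$ with $\nu\le5$, the system appears in rows 13--27.
\end{lemma}

\begin{proof}
Take $\nu$ minimal. The diagram is $D=[x,a,y,b,z]$, where $x,y\in\{-1,\bar a\}$ and the second edge has $\nu$ roots. Finite and bad diagrams are discarded as they occur. Note that $s_1$ exchanges $[-1,a,-1,b,z]$ and $[-1,\bar a,a,b,z]$.

\step1{$\nu=3$.} Since $D$ is not in (P1) or (P2), we may assume that $D=[-1,a,-1,b,z]$ with $a\ne-1$ and $c=ab\ne1$. The edge $[a,b,z]$ of $s_1D$ is finite.

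Let $z=\bar b$. If $b=\bar a^2$ or $b=\bar a^3$, then $D$ is finite. Otherwise there are four possibilities.
\begin{itemize}
\item $[a,b,z]=[2,1,7]_8$. This is row 21.
\item $[a,b,z]=[6,1,23]_{24}$. Then $s_2D$ has the bad edge $[6,7,12]_{24}$.
\item $[a,b,z]=[12,1,29]_{30}$. Then $s_1s_3s_2D$ is $[10,3,29,1,29]$, with weights $1,2,1$ by \eqref{bal}. So $s_2D$ has weights $3,1,2$, and $s_1s_2D$ is $[15,18,12,11,19]^{162}$. Its last vertex violates \eqref{bal}.
\item $a=\zeta$ and $b^3\ne1$. Then $s_2D$ has the edge $[\zeta,c,-1]$, and $s_2s_1D$ has the edge $[c,\zeta c,-1]$. The first edge leaves the following values. For $c=-1,-\zeta$ the diagram is finite. For $c\in R_4\cup R_{12}$ we get row 26, and for $c\in R_9$ row 27. For $c\in R_{24}\cup R_{30}$ the second edge is $[1,17,12]_{24}$ or $[1,21,15]_{30}$, and is bad.
\end{itemize}

Let $z=-1\ne b$. Then $s_2D$ has the edge $[a,ab,b]$. No edge with a dagger has this form, so by symmetry $c=\bar b$. The edge is $[c^2,c,\bar c]$, whence $c$ has order 3, 5, 6, 7 or 8. For orders 3 and 6 the diagram is finite. For order 7 the edge $[a,b,-1]$ is bad. Orders 8 and 5 give rows 22 and 23.

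From now on $\nu\ge4$.

\step2{$x=-1\ne a$.} One of $D,s_1D$ is $[-1,\bar q,q,b,z]$ with $q\ne-1$. Both $[q,b,z]$ and $[-1,b,z]$ are finite, and one of them has at most five roots. Minimality gives $m_{32}\ge2$.

If $q\ne\bar b$, the first edge has a dagger. It is then $[4,9,8]_{12}$, $[8,1,8]_{12}$ or $[12,16,1]_{18}$, which gives rows 26 and 27.

Let $q=\bar b$. If $m_{32}\ge3$, then $[z,b,-1]$ has five roots, and the only possibility is $[6,9,3,9,1]_{12}$ in row 25. If $z\in S_q$, the diagram is finite. Otherwise $z=\zeta$, and $b$ has order 4, 12, 9, 24 or 30 because $[\zeta,b,-1]$ is finite. The first two orders give rows 24 and 26. For the others, $s_3$ produces the bad edges $[14,2,9]_{18}$, $[17,1,12]_{24}$ and $[21,1,15]_{30}$.

\step3{$D=[q,\bar q,q,b,z]$ with $q\ne-1$.} Let $\nu=4$ and $q$ be short.
\begin{itemize}
\item If $b=\bar q^2$ and $z=q^2$, then $D$ is finite.
\item If $b=\bar q^2\ne-1=z$, then $s_3D$ has the edge $[-\bar q,\bar q,q]$. So $q\in R_3\cup R_6$, and $D$ is finite, or $q\in R_8$, which is row 20.
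\item The second edge $[\zeta,-\zeta,-1]$ gives row 19.
\item If it is $[\zeta,b,\bar b]$ with $b^3\ne1$, then $s_2D$ has the edge $[\zeta,\bar\zeta b,\zeta b]$. So $b=-1$ or $b=-\bar\zeta$, which gives rows 18 and 19.
\end{itemize}
Let $\nu=4$ and $q$ be long. As $D$ is not finite, $z=\zeta$ and $q^3\ne1$. The edge $[\zeta\bar q,\bar q,q]$ of $s_3D$ forces $q=-\zeta$, $q=-\bar\zeta$, $q^3=\bar\zeta$ or $q\in R_4$. The first three cases are finite and the last is row 14.

Let $\nu=5$, and work modulo 12. If the second edge has a dagger, $s_3$ leads to Step 4. If it is $[1,9,6]$, we are in row 25. If it is $[8,1,6]$ or $[4,3,6]$, then $s_3$ produces the bad edge $[3,4,8]$ or $[1,8,4]$. If it is $[9,1,6]$, then $s_2$ produces the bad edge $[9,4,6]$.

\step4{$D=[\bar a,a,-1,b,z]$.} Suppose first that $(z,b)=(\zeta,-1)$. The edge $[-\zeta,a,\bar a]$ of $s_3D$ forces $a=-\bar\zeta$, $-1$ or $\zeta$. These give a finite diagram, row 14 and row 17. We may therefore exclude this form for all chambers.

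Put $e=ab$, $f=\bar b$, $w=-zb$. If $e=1$, then either $a=-1$ and $D$ is finite, or $s_2D$ falls under Step 2. So let $e\ne1$. Then
\[
T=s_2D=[-1,\bar e\bar f,-1,f,w,e],\qquad D'=s_1T=[\bar a,a,-1,\bar e,-we].
\]
By \eqref{bal} at the first vertex of $D$, the weights of $T$ satisfy $n_3=n_1+n_2$. Those of $D$ and $D'$ are $(n_1,2n_1,n_3)$ and $(n_2,2n_2,n_3)$. Passing from $D$ to $D'$ exchanges $e$ and $f$. The edge $[w,e,-1]$ has $\nu'\ge\nu$ roots.

\emph{Let $\nu=4$.} The last vertex of $D$ is fixed, so $T$ has weights $1,1,2$. Moreover $f=\bar w^2$, or $w\in R_3$ and $f=-w$. If $\nu'=4$, the same holds for $e$, and we get rows 13, 15 and 16.

If $\nu'\ge5$, then by \eqref{bal} neither $w$ in $[w,e,-1]$ nor the last vertex of $D'$ is Cartan. Hence $[w,e,-1]$ is one of $[8,1,6]_{12}$, $[20,1,15]_{30}$, $[24,1,15]_{30}$, $[9,1,6]_{12}$. The first edge of $s_3T$ is $[-(e\bar w)^{N-1},\pm e,-1]$, where $N$ is the order of $w$ and the sign is $-$ exactly if $f=-w$. In the first three cases its first label has exponent 4, 7 and 13, respectively, and the edge is bad. In the last case $s_2s_3T=[1,11,6,6,9]^{133}$, which violates \eqref{bal}.

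\emph{Let $\nu=5$.} If $w\in R_{12}$, vertex 3 of $T$ is Cartan, and $2n_3=3n_1+3n_2$. This contradicts $n_3=n_1+n_2$.

If $w\in R_4$, write $(w,f)=(9,1)$ modulo 12. There are three choices for $e$.
\begin{itemize}
\item For exponent 1, $s_2s_3T$ has the bad edge $[10,8,8]$.
\item For exponent 5, $s_3T$ is conjugate to $T$, so again $2n_3=3n_1+3n_2$.
\item For $e\in R_8$, the labels of the first edge of $s_3T$ have orders $8,12,2$, and it is bad.
\end{itemize}

Finally let $w=\zeta$, so that $f\in R_4\cup R_{12}$. The first two vertices of $s_3T$ form the subdiagram $[-\zeta e^2,\bar\zeta ef,-\zeta f^2]$. For $e=f$ it is $[4,2,4]_{12}$ or $[8,6,8]_{12}$, and is bad. The orders of its labels show that it is also bad for $e\in R_9\cup R_{30}$, and for $e\in R_{24}$, $f\in R_4$. Recall that $ef\ne1$. After exchanging $e$ and $f$ if necessary, we are left with $f\in R_{12}$ and one of
\[
e=-f,\qquad e\in R_4,\qquad e\in R_{24}.
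\]
In the first case Lemma \ref{lw}(ii), applied to $T$, gives $n_1=n_2$. In the other two, \eqref{bal} at the last vertex of $D'$ gives $n_1=2n_2$ and $n_1=4n_2$. Thus $n_3\le2n_1$ in all cases. However $z\in R_4$, and $s_3D=[\bar a,a,-1,b^5,z]$ is again of the present kind, with $(e,f,w)$ replaced by $(ew,f^5,\bar w)$. Its last weight is $6n_1-n_3>2n_1$, a contradiction.
\end{proof}

Lemmas \ref{leuler}, \ref{lflat} and \ref{lsph} complete the proof of Theorem \ref{t3}.

\section{Affine arithmetic root systems of rank 4}

Three more kinds of graphs are needed.
\begin{itemize}
\item The \emph{star} $(y;a_1,x_1;a_2,x_2;a_3,x_3)$ has centre $y$, joined to the leaves $x_i$ by the edges $a_i$.
\item The \emph{tadpole} $[x,a,y|b,z,c,w,d]$ is the triangle $[y,b,z,c,w,d]$ with a leaf $x$ joined to the centre $y$ by $a$.
\item One or two entries after a semicolon in a 4-cycle are the labels of the diagonals 13 and 24.
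\end{itemize}

\begin{thm}\label{t4}
A connected diagram of rank 4 is affine if and only if it appears in Table 2.
\end{thm}

{\small
\begin{longtable}{r|>{\raggedright\arraybackslash}p{11.8cm}|>{\raggedright\arraybackslash}p{2.4cm}}
\caption{Connected affine arithmetic root systems of rank 4}\\
row&diagrams&conditions\\\hline\hline
1*&$[q,\bar q,q,\bar q,q,\bar q,q,\bar q]$&\\\hline
2&$[q,\bar q,q,\bar q,-1,q,-1,\bar q]$&\\\hline
3&$[q,\bar q,-1,q,\bar q,q,-1,\bar q]$, $[-1,q,-1,\bar q,-1,q,-1,\bar q]$&\\\hline
4*&$[x,\bar q,q,\bar q,q,\bar q,z]$&\\\hline
5&$[x,\bar q,q,\bar q,-1,q,z']$, $[x,\bar q,-1,q,-1,\bar q,z]$&\\\hline
6&$[x,\bar q,q,\bar q,q,\bar q^2,q^2]^{2221}$&\\\hline
7&$[q^2,\bar q^2,q,\bar q,q,\bar q^2,q^2]^{1221}$&\\\hline
8*&$(q;\bar q,q;\bar q,q;\bar q,x)^{2112}$&\\\hline
9&$(q;\bar q,q;\bar q,q;\bar q^2,q^2)^{2111}$&\\\hline
10&$(-1;\bar q,q;\bar q,q;q,x')^{2112}$, $[x,\bar q,-1|q,-1,\bar q^2,-1,q]^{2211}$, $[x,\bar q,q,\bar q,-1,q^2,\bar q^2]^{2221}$&\\\hline
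11&$[x,\bar q,q|\bar q,-1,q^2,-1,\bar q]^{2211}$, $[x,\bar q,-1,q,-1,\bar q^2,q^2]^{2221}$, $[x',q,-1,\bar q,q,\bar q^2,q^2]^{2221}$&\\\hline
12&$[q^2,\bar q^2,q|\bar q,-1,q^2,-1,\bar q]^{1211}$, $[q^2,\bar q^2,-1,q,-1,\bar q^2,q^2]^{1221}$&\\\hline
13&$[q^2,\bar q^2,-1|q,-1,\eps\bar q^2,-1,\eps q]^{1211}$, $[q^2,\bar q^2,q,\bar q,-1,\eps q^2,\eps\bar q^2]^{1221}$, $[-1,\bar q,q,\bar q,-1,\eps\bar q,\eps q,\eps\bar q;q^2]$&$q^2\ne\eps$\\\hline
14&$(-1;\bar a,a;\bar b,b;\bar c,c)^{2111}$, $[-1,a,-1,\eps c,-1,\eps a,-1,c;b,\eps b]$, $[q,\bar q,-1,-q,-\bar q,-q,-1,\bar q]$&$abc=\eps$; $a,b,c\ne1$, not all $-1$\\\hline
15&$[\bar q^4,q^4,-1,\bar q,q,\bar q^3,q^3]^{1242}$, $[q^3,\bar q^3,-1|q,-1,\bar q^4,-1,q^3]^{2431}$, $[\bar q^4,q^4,-1,\bar q^3,q^3,\bar q^3,q^3]^{3642}$, $[q^3,\bar q^3,-1|\bar q,q,\bar q^2,-1,q^3]^{1232}$, $[q^3,\bar q^3,q^3,\bar q^3,-1,q^2,-\bar q]^{1233}$&$q^3,q^4\ne1$\\\hline
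16&$[q,\bar q,q,\bar q,q,\bar q^2,-1]^{1232}$, $[q,\bar q,q,\bar q,-\bar q,q^2,-1]^{1231}$&$q\in R_3\cup R_6$\\\hline
17&$[q,\bar q,-\bar q,q^2,-1,\bar q^2,q^2]^{2421}$, $[q,\bar q,q,\bar q^2,-1,q^2,-1]^{2431}$, $[q,\bar q,q,\bar q^2,q^2,\bar q^2,-1]^{2432}$&$q\in R_3\cup R_6$\\\hline
18&$(1;3,2;3,2;2,2)^{2111}$, $(2;1,2;3,2;2,2)^{2111}$, $[2,1,3,1,2,3,1,3;2]$&mod 4\\\hline
19&$(1;3,1;3,2;2,2)^{2111}$, $(2;3,1;1,2;2,2)^{2111}$, $[2,1,2,1,2,3,1,3;2]$, $[1,3,2,3,1,3,1,3]$&mod 4\\\hline
20&$(1;3,2;3,2;1,3)^{4112}$, $(2;1,2;3,2;1,3)^{4312}$, $(3;1,2;1,2;1,3)^{4332}$, $[3,1,2|3,1,2,2,3]^{1232}$, $[3,1,3,1,2,2,1]^{1233}$&mod 4\\\hline
21&$(1;5,1;5,3;4,2)^{2111}$, $(3;5,1;1,3;4,2)^{2111}$, $[3,1,3,3,3,5,1,5;2]$, $[1,5,3,3,3,5,1,5]$, $[2,4,3|3,3,2,3,1]^{1211}$, $[2,4,3,3,3,4,2]^{1221}$, $[2,4,1,5,3,4,2]^{1221}$&mod 6\\\hline
22&$[5,1,5,1,2,4,3]^{1231}$, $[5,1,5,1,3,2,3]^{1232}$, $[5,1,3|3,2,4,3,5]^{1221}$&mod 6\\\hline
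23&$(1;4,3;4,3;4,3)^{3111}$, $(2;2,3;4,3;4,3)^{3211}$, $(3;2,3;2,3;4,3)^{3221}$, $(4;2,3;2,3;2,3)^{3222}$, $[4,2,3|4,2,4,2,4]^{1222}$&mod 6\\\hline
24&$[3,3,3,5,2,2,3]^{1231}$, $[3,3,3,5,1,4,3]^{1232}$, $[2,4,3,2,4,3,3]^{1242}$, $[3,2,3,4,3,3,3]^{1342}$, $[3,4,2,4,3,3,3]^{2342}$, $[3,2,4|2,3,3,3,1]^{1312}$, $[3,4,3|2,3,3,3,1]^{2312}$, $[2,4,3|2,4,5,1,5]^{1222}$&mod 6\\\hline
25&$[5,1,3,5,1,3,3]^{1242}$, $[3,5,3,1,3,3,3]^{1342}$, $[3,1,5,1,3,3,3]^{2342}$, $[3,5,2,2,3,3,3]^{1321}$, $[3,1,4,2,3,3,3]^{2321}$, $[5,1,3,2,4,3,3]^{1242}$, $[3,3,3,3,3,5,2]^{1233}$, $[3,3,3,3,3,1,5]^{2463}$, $[3,5,1|4,3,3,3,5]^{1321}$, $[3,1,3|4,3,3,3,5]^{2321}$, $[5,1,3|5,1,5,4,2]^{1222}$, $[3,3,3|3,3,5,3,4]^{2413}$, $[3,3,3|3,3,1,4,2]^{1223}$&mod 6\\\hline
26&$[3,5,1,5,2,2,3]^{1231}$, $[3,1,3,5,2,2,3]^{1231}$, $[1,5,3,1,4,2,3]^{1231}$, $[3,5,1,5,1,4,3]^{1232}$, $[3,1,3,5,1,4,3]^{1232}$, $[1,5,3,1,3,4,3]^{1232}$, $[1,5,3,3,3,4,3]^{1232}$, $[1,5,3,3,4,2,3]^{1231}$, $[2,5,1,5,3,4,2]^{2221}$, $[2,5,3,3,3,4,2]^{2221}$, $[2,4,3,2,4,1,3]^{1242}$, $[2,4,3,2,2,5,3]^{1242}$, $[2,4,3,2,4,5,1]^{1242}$, $[3,2,3,4,3,1,3]^{1342}$, $[3,2,3,4,1,5,3]^{1342}$, $[3,2,3,4,3,5,1]^{1342}$, $[3,4,2,4,3,1,3]^{2342}$, $[3,4,2,4,1,5,3]^{2342}$, $[3,4,2,4,3,5,1]^{2342}$, $[2,4,1,5,3,3,4]^{1222}$, $[2,4,1,5,1,5,4]^{1222}$, $[1,5,3|1,4,2,3,3]^{1221}$, $[1,5,1|5,3,2,4,5]^{1212}$, $[2,5,3|1,3,2,3,3]^{2211}$, $[2,4,3|2,4,1,3,3]^{1222}$, $[2,4,3|2,4,3,3,1]^{1222}$, $[3,4,3|2,3,1,3,3]^{2312}$, $[3,4,3|2,3,5,1,5]^{2312}$, $[3,2,4|2,3,1,3,3]^{1312}$, $[3,2,4|2,3,5,1,5]^{1312}$&mod 6\\\hline
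27&$[1,8,1,8,1,8,6]^{1234}$, $[1,8,1,8,5,4,6]^{1232}$&mod 9\\\hline
\end{longtable}}

The tables also give the classification for the notion of affineness used in \cite{HL}.

\begin{cor}
A connected system of rank 3 or 4 with full Weyl groupoid is affine if and only if $\Delta$ is infinite and has finite image in $\Z^n/\Z\delta$ for some $\delta\in\Z^n$.
\end{cor}

\begin{proof}
In the tables all weights are integers between 1 and 6. So the image of a root in $\Z^n/(\R\delta\cap\Z^n)$ is at most 6 times a primitive vector. By Lemma \ref{lp} these images lie on finitely many lines. Hence $\Delta$ is finite modulo $\Z\delta$.

Conversely, after a change of the sign of $\delta$, the infinitely many positive roots have the form $\alpha+j\delta$ with $\alpha$ in a finite set and $j\ge0$. Thus $\{\delta>0\}\subset\mathcal T\subset\{\delta\ge0\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
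By \eqref{refl} and Lemma \ref{lw}(i), each row of Table 2 is closed under reflections. All connected proper subdiagrams with an edge appear in Section 3. So Proposition \ref{pcrit} applies.

Conversely, fix a connected affine system of rank 4. Each \emph{triple}, that is, each subdiagram on three vertices, is finite. A triple can be moved to any diagram in its Weyl equivalence class by reflections at its own vertices. After each step we assume that the situation treated there occurs in no chamber. Lists of reflections are applied from left to right.

\step1{A triple of class 7.} We may assume that vertices $c,u$ form the edge $[q,\bar q^3,q^3]$. The only connected finite triple containing it is $[-1,\bar q,q,\bar q^3,q^3]$. So $u$ is a leaf, and every other neighbour of $c$ has label $-1$ and edge $\bar q$. Let $v$ be such a neighbour and $t$ the fourth vertex. By \eqref{bal} we can take $n_c=4$ and $n_u=2$. The weights of the other neighbours of $c$ then sum to 2.

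Suppose that $t$ is adjacent to $c$. By symmetry $n_v=n_t=1$. If $v$ and $t$ are adjacent, $s_v$ makes $t$ a Cartan leaf attached to a vertex of weight 4, against \eqref{bal}. Otherwise, after $s_v,s_t$ the vertex $c$ is Cartan with label $\bar q$, and $8=3+3+2m_{cu}$. So $m_{cu}=1$ and $q\in R_4$. This is row 20.

Otherwise the diagram is $[x,a,-1,\bar q,q,\bar q^3,q^3]$ on $t,v,c,u$, and $n_v=2$. Since $s_t$ must keep the label of $v$, the leaf $t$ has type C or S. For type S we have $n_t=2$. The triple $t,v,c$ is then in (P1) or class 7. So after $s_v$ the vertex $t$ is still fixed, with $m_{tv}=2$ and $n_v=4$, against \eqref{bal}.

Thus $x=\bar a$ and $n_t=1$. Let $B$ be the result of $s_v$. In $B$ the vertices $t,v,c$ have label $-1$ and weights $1,3,4$, and $b_{tc}=r:=a\bar q$.

If $r=1$, then $s_cB$ contains $[-1,\bar q,q,\bar q^2,-1]$, so $q\in R_4\cup R_6$. For $R_6$ we are in row 25. For $R_4$ we get $s_us_cB=[2,3,1,2,2,1,3]_4^{1321}$, whose second vertex violates \eqref{bal}.

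If $r\ne1$, then $s_tB=[\bar a,a,-1,\bar r,r,\bar q^3,q^3]^{3642}$. If $c$ is Cartan here, \eqref{bal} gives $r=q^3$, which is row 15. If not, then $r\in R_2\cup R_3$ and $q^3$ is not a power of $r$. The triple $[q,\bar q^2,-1,r\bar q^3,r]$ of $s_cB$ is then finite only for $r=-1$ and $q\in R_{10}$. In that case $u$ is a Cartan vertex of $s_ts_cB$ of weight 2 with two neighbours of weight 3, against \eqref{bal}.

\step2{A triple of class 18.} Let $u,v,w$ form $[1,8,5,4,6]_9$. The edge $vw$ lies in no other connected finite triple. A fourth vertex $t$ adjacent to $v$ would have label $\xi$ and make the triple $u,v,t$ bad. So $t$ is a leaf at $u$, with edge $\xi^8$ and of type C or O. Type C is row 27. For type O, $s_t$ makes the triple $u,v,w$ bad.

In Steps 3 and 4, labels written as integers $0,\dots,5$ are exponents modulo 6.

\step3{A triple of class 13, 15 or 17.} We may assume that $u,v,w$ form one of
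\[
X=[x,4,1,4,3]\quad(x\in\{2,3\}),\qquad Y=[x,5,2,2,3]\quad(x\in\{1,3\}).
\]
Let $z$ be the label of the fourth vertex $t$.

\emph{Suppose that $t$ is adjacent to $v$.} In case $X$, the edges $uv$ and $vw$ lie in no triangle outside class 7. So the diagram is a star, and the edge $tv$ is 4 or 5.
\begin{itemize}
\item If it is 5, then $s_w$ produces $[x,4,2,5,z]$, so $x=z=3$. Then $s_w,s_u,s_v$ produce a bad triangle with vertex labels $2,2,5$.
\item If it is 4, then $x,z\in\{2,3\}$, and they are not both 2. By symmetry let $z=3$. For $x=3$ we have row 23. For $x=2$, the reflections $s_w,s_t,s_v,s_u$ produce a bad triangle with vertex labels $2,2,2$.
\end{itemize}
In case $Y$, the triple $t,v,w$ is a path, and again $tv$ is 4 or 5. If it is 4, then $s_w$ leads to case $X$ on $t,v,w$. If it is 5, the triple $u,v,t$ is bad.

\emph{Suppose that $t$ is not adjacent to $v$.} Then $v$ is fixed and $n_v=n_u+n_w$. By Lemma \ref{lw}(iv), $t$ is adjacent to only one of $u,w$. In the symmetric case $X$ with $x=3$ we take this vertex to be $u$.

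Let $t$ be a leaf at $w$. The triple $v,w,t$ is in (P1), so $t$ has type C or O. Type C gives row 17 if $x\ne3$, and row 26 if $x=3$. For type O, $s_t$ produces the bad triple $[2,4,1,4,2]$ or $[x,5,2,2,4]$.

Let $t$ be a leaf at $u$. After $s_w$ the vertex $v$ is Cartan, and hence $(n_u,n_v,n_w)=(2,3,1)$. The triple $t,u,v$ is either $[3,3,3,5,2]$, which gives row 24, or is in (P1). In the latter case, if $x=z\ne3$, we have row 16. Up to $s_t$, four diagrams remain:
\[
[3,4,2,4,1,4,3],\quad[4,2,3,4,1,4,3],\quad[3,5,1,5,2,2,3],\quad[5,1,3,5,2,2,3].
\]
In the first two $n_t=1$. The reflections $s_t,s_u$, respectively $s_u$, turn the triple $u,v,w$ into $[3,2,2,4,3]^{231}$, and $v$ violates \eqref{bal}. The third diagram is in row 26. In the fourth, $s_u,s_t$ produce the bad triple $[5,1,4,2,3]$.

\step4{A triple of class 16.} Let $u,v,w$ form $[5,1,5,1,2]$. The only other remaining connected triple containing the edge $vw$ is $[5,1,2,4,3]$.

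If the fourth vertex $t$ is adjacent to $v$, we have the star $(5;1,5;1,5;1,2)$. Then $s_w,s_v$ produce a bad triangle with edges $2,4,4$.

If $t$ is adjacent to $w$, we have row 22 or the cycle $[5,1,5,1,2,4,3,1]$. In the cycle, $s_t$ produces a bad triangle with edges $1,1,5$.

Otherwise the diagram is $[z,g,5,1,5,1,2]$. Here $(z,g)=(4,2)$, which is row 26, or $g=1$. For $g=1$, the reflections $s_w,s_v,s_w$ give $[z,1,3,4,2,1,5]$, so $z\in\{3,5\}$. If $z=3$, then $s_t$ applied to the original diagram produces the bad triple $[3,1,5,1,2]$. If $z=5$, the original weights are $1,2,3,4$. Then $s_w,s_v,s_w,s_u,s_t$ give $[5,1,3,1,5,1,5]^{1221}$, whose third vertex violates \eqref{bal}.

From now on all connected triples are in (P1), (P2), (P3) or (T). A leaf $q^2$ joined by $\bar q^2$ to a vertex $q\ne-1$ is said to have type L instead of C.

\step5{A star with centre $q\ne-1$.} The centre $c$ is Cartan, and at most one leaf has type S or L. Take $n_c=2$. Leaves of type C or L have weight 1. Reflection at a leaf of type O makes the centre $-1$. So in its presence no leaf has type S, and the other two are not both of type O.

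The types CCS and CCL give rows 8 and 9, and CCC violates \eqref{bal}. For CCO the last leaf has weight 2, and its reflection produces weight 0.

For OOC and OOL, reflect at both leaves of type O. The centre becomes a Cartan vertex with label $\bar q$. Adding the two equations \eqref{bal} at $c$ gives $8=4+m+m'$, where $m,m'\le2$ belong to the third leaf. So that leaf has type L and $q\in R_4$. This is row 18.

For COL, call the leaves $t,v,u$ in this order and apply $s_v,s_c$. All weights become 1, and $b_{tu}=\bar q^3$. If $q^3=1$, then $s_t$ produces weight 0. Otherwise $t,u,v$ form $[-1,\bar q^3,-1,\bar q,q]$, so $q$ has order 4, 6 or 7. Orders 4 and 6 give rows 19 and 21. For order 7, after $s_t$ the vertex $u$ is Cartan and \eqref{bal} reads $2=1+2$.

\step6{A star with centre $-1$.} Reflection at a leaf of type O leads to Step 5. If there is no such leaf, a leaf of type S gives row 8 or 10. So let the star be $(-1;\bar a,a;\bar b,b;\bar c,c)^{2111}$, and reflect at the centre. Now all vertex labels are $-1$ and all weights are 1. The former leaves are joined by $\bar a\bar b$, $\bar b\bar c$, $\bar a\bar c$. There is no leaf, since its reflection would produce weight 0. So at most one of these edges is missing.

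If none is missing, then $(abc)^2=1$, which is row 14. If $ab=1$, we have the triple $[-1,\bar a\bar c,-1,a\bar c,-1]$. In (P1) and (P2) this means $c=-1$, again row 14. In (P3) we have $c\in R_8$ and, say, $ac=-1$. Reflection at the first former leaf then produces the bad triple $[a,\bar a,-1,-\bar c^2,-1]$.

\step7{A tadpole.} Let $c$ be the centre, $u$ the leaf, and $v,t$ the other vertices.

(a) Suppose that $v$ has label $q\ne-1$. The leaf is not of type O, since $s_u$ would give the triangle two vertex labels different from $-1$. The reflections $s_t,s_v$ give a path $[z,b,q^2,\bar q^2,q,\bar q,-1]$ on $u,c,t,v$. By (P1), $z=\bar b=q^2$, and so the weights are $1,2,3,2$. Going back gives $n_t=0$. Hence this case does not occur.

Thus $v$ and $t$ have label $-1$. After $s_v$ the vertex $t$ is a Cartan leaf, and \eqref{bal} yields
\begin{equation}\label{tad}
n_c=n_v+n_t.
\end{equation}

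(b) If the label of $c$ is not $-1$, then \eqref{bal} and \eqref{tad} give $n_c=m_{cu}n_u$. For a leaf of type C or O, $s_u$ would produce weight 0. Types S and L give rows 11 and 12.

(c) Let $c$ have label $-1$. A leaf of type O leads to (b), and type S gives row 10. So let $u$ have type C and label $w$. Put $q=b_{cv}$ and $r=b_{ct}$. Each of $q,r$ is $w$, $-1$ or a square root of $w$, and $qr\ne1$. If $q^2=r^2=w$, we have row 13. Otherwise apply $s_c$. The labels of $v,t,u$ become $q,r,-1$, the edge $vt$ disappears, and $b_{vu}=q\bar w$, $b_{tu}=r\bar w$. Up to symmetry there are four cases.
\begin{itemize}
\item If $q=r=w$, the result is a star.
\item If $q=w=r^2$, it falls under (a).
\item If $q^2=w\ne-1=r$, a further $s_u$ gives a star or a tadpole as in (a).
\item If $q=w\ne-1=r$, it is a tadpole with centre $c$ and leaf $v$. The new weight of $c$ is $n_u$, whereas \eqref{tad} demands $n_u+n_t$.
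\end{itemize}

\step8{The remaining graphs.} A diagram with five or six edges has a vertex $-1$ adjacent to all others. Reflection there removes the opposite edge of each triangle through it, and gives a star or a tadpole. So we may assume that all diagrams are paths or 4-cycles. Then no triple is Weyl equivalent to a triangle. Hence every connected triple is in (P1) or equals $[q,\bar q,q,\bar q^2,q^2]$.

Reflections of such triples, and of their edges, do not change the numbers $m_{ij}$. So all chambers have the same Cartan matrix, and $\mathcal T$ is the Tits cone of that matrix. By \cite[Proposition 5.8]{K} the matrix is of affine type. Its graph is a path or a cycle, so the type is $A_3^{(1)}$, $D_4^{(2)}$, $A_6^{(2)}$ or $C_3^{(1)}$. Filling in the labels from the permitted triples gives rows 1--3, rows 4--5, row 6 and row 7, respectively.
\end{proof}

\end{document}
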